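\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\lra}{\longrightarrow}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\te}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}

\title[Vector bundles on very general blowups of $\PP^2$]{A short proof of the Coskun--Huizenga theorem on vector bundles on very general blowups of $\PP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

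\begin{document}

\begin{abstract}
Assuming the SHGH conjecture, Coskun and Huizenga determined the moduli spaces of rank two sheaves with canonical determinant and Euler characteristic two on the blowup of $\PP^2$ at $10\leq n\leq 15$ very general points. We give a short, self-contained proof of their theorem. It rests on one numerical inequality, one vanishing statement, and one explicit family of bundles. The same argument yields their unconditional results for $16$ and $25$ points.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we give a short proof of a theorem of Coskun and Huizenga \cite{CH} which produces disconnected moduli spaces of stable bundles on rational surfaces.

Fix $n\geq 10$ very general points $p_1,\dots,p_n\in\PP^2_\CC$. Let $X$ be their blowup, with line class $H$, exceptional curves $E_i$, total exceptional divisor $E=\sum E_i$, and canonical class $K=-3H+E$. Put
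$$A_t=tH-E,\qquad B=A_{\sqrt n}.$$
We write $M_{A_t}(2,K,\chi)$ for the moduli space of $A_t$-semistable sheaves of rank $2$ with first Chern class $K$ and Euler characteristic $\chi$. For an effective class $D$, possibly zero, let $t_D$ be the solution of $2A_t\cdot D=A_t\cdot K$. For instance, $t_0=\frac n3$ and $t_{E_i}=\frac{n-2}3$. The main theorem is conditional on the Segre--Harbourne--Gimigliano--Hirschowitz (SHGH) conjecture (see Conjecture~\ref{conj-SHGH}).

\begin{theorem}[{\cite[Theorem 1.3]{CH}}]\label{thm-main}
$($Assume SHGH\,$)$ Let $10\leq n\leq 15$ and $t>\sqrt n$. Let $\mathcal D$ be the set of effective classes $D$ with $\chi(D)\geq 1$ and $2B\cdot D<B\cdot K$. The space $M_{A_t}(2,K,2)$ is empty for $t>\frac n3$. If $t\neq t_D$ for all $D\in\mathcal D$, then it is isomorphic, as a scheme, to the disjoint union of the following finitely many nonempty varieties.
\begin{enumerate}
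\item If $n\geq 11$ and $t<\frac n3$, one component which is $\PP^{n-11}$ for $t>\frac{n-2}3$, and is the blowup of\, $\PP^{n-11}$ at $n$ distinct points for $t<\frac{n-2}3$. The second range of $t$ is nonempty exactly when $n\geq 13$.
\item For each $D\in\mathcal D\setminus\{0,E_1,\dots,E_n\}$ with $t<t_D$, one component $\PP^{-\chi(2D-K)-1}$.
\end{enumerate}
Apart from the blowup in $(1)$, the bundles in a component do not change as $t$ decreases to $\sqrt n$.
\end{theorem}

The proof also covers the walls $t=t_D$ (see Theorem~\ref{thm-general}). There the list changes in two ways: each nonexceptional $D\in\mathcal D$ with $t_D=t$ contributes an isolated point, and at $t=\frac{n-2}3$ the component in (1) is a bijective image of $\PP^{n-11}$. For two square values of $n$, no conjecture is required.

\begin{theorem}[{\cite[Theorems 7.1 and 7.2]{CH}}]\label{thm-square}\leavevmode
\begin{enumerate}
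\item If $n=16$, then $M_{A_t}(2,K,2)$ is $\PP^5$ for $\frac{14}3<t<\frac{16}3$, and is the blowup of\, $\PP^5$ at $16$ distinct points for $4<t<\frac{14}3$.
\item If $n=25$ and $5<t<\frac{27}5$, then $M_{A_t}(2,K,4)$ has $25$ connected components, each isomorphic to $\PP^8$.
\end{enumerate}
\end{theorem}

We also recover the following consequence. It is proved for $n\leq 12$ in \cite[Theorem 6.10]{CH}, where the extension to $n\leq 15$ is anticipated.

\begin{corollary}\label{cor-many}
$($Assume SHGH\,$)$ Fix integers $10\leq n\leq 15$, $\chi\leq 2$, and $k,r\geq 1$. For all $t>\sqrt n$ close enough to $\sqrt n$, at least $k$ irreducible components of $M_{A_t}(2,K,\chi)$ have dimension $r$ or more.
\end{corollary}

As in \cite{CH}, we begin by writing each semistable sheaf as an extension of $K(-D)$ by $\OO(D)$. We then deduce everything from the vanishing of $H^1(\OO(2D))$ for $D\neq E_i$. The argument is shorter than the original in three places.

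First, the proof in \cite{CH} uses a classification of the classes $D$, obtained by balancing multiplicities and solving Pell-type equations, to see that the components are nonempty for $n=10$ and to treat $n=16,25$. We replace it with the Cauchy--Schwarz inequality and the formula $n-11+K\cdot D$ for the dimension of a component. Second, a single stability argument handles all $D$, and we never need to know that $D$ is irreducible or rigid. Third, we write down the bundles along the exceptional divisors of the blowup explicitly. This gives a bijective morphism from the expected answer to the moduli space, and an upper bound on tangent spaces shows that it is an isomorphism. No differential has to be computed, and no blowdown map has to be constructed.

Several ingredients are taken from \cite{CH} and reproved here. These are the type of a bundle, the bound on $\chi(D)$, the device of doubling a curve to violate that bound, and the link between instability and $H^1(\OO(2D))$, which is used there for bundles of trivial type. Describing wall-crossing by spaces of extensions is a standard method; see Qin \cite{Qin} and Friedman--Qin \cite{FQ}. In particular, when $-K$ is effective, \cite[Corollary 2.7]{FQ} shows that a projective space of extensions is a whole component if there are no extensions in the opposite direction. Blowups of projective space arise as moduli of bundles on del Pezzo surfaces in work of Mukai \cite{Mukai} and Casagrande--Codogni--Fanelli \cite{CCF}. Our explicit family is modeled on their appearance as moduli of parabolic bundles on $\PP^1$; see Bauer \cite{Bauer}.

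\subsection*{Organization of the paper}
Section~\ref{sec-prelim} fixes notation and lists the standard facts we use. Section~\ref{sec-D} proves the numerical inequality and the vanishing statement. Section~\ref{sec-type} treats stability and tangent spaces. In Section~\ref{sec-components}, we construct the family on the blowup and prove Theorem~\ref{thm-main} and Corollary~\ref{cor-many}. Theorem~\ref{thm-square} is proved in Section~\ref{sec-square}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notation}
We write divisor classes as $D=dH-\sum m_iE_i$ and abbreviate $h^i(\OO(D))$ to $h^i(D)$. The zero class counts as effective, and \emph{nonexceptional} means different from every $E_i$. A class with $d<0$ has no sections, so $h^2(D)=0$ when $d\geq 0$. By Riemann--Roch,
\begin{equation}\label{eq-RR}
\chi(D)=\chi(K-D)=1+\tfrac12D\cdot(D-K)=\binom{d+2}2-\sum_i\binom{m_i+1}2.
\end{equation}
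With $\epsilon=\sqrt n-3>0$, we have $B=\epsilon H-K$ and $B\cdot K=\epsilon\sqrt n$. For effective $D$,
\begin{equation}\label{eq-tD}
A_t\cdot(2D-K)=(2d+3)(t-t_D),\qquad t_D=\frac{\sum_i(2m_i+1)}{2d+3}.
\end{equation}
Thus $2B\cdot D<B\cdot K$ if and only if $t_D>\sqrt n$. Finally, $\PP U$ is the space of lines in a vector space $U$.

\subsection{The SHGH conjecture and ample divisors}
We use the conjecture in the form assumed in \cite{CH}.

\begin{conjecture}[SHGH]\label{conj-SHGH}
An effective class $D$ has $h^1(D)\neq 0$ exactly when the base locus of $|D|$ contains $2C$ for some $(-1)$-curve $C$.
\end{conjecture}

The following consequences are well known.

\begin{lemma}\label{lem-nef}
$($Assume SHGH\,$)$ Every integral curve $C\subset X$ has $\chi(C)\geq 1$, and $B$ is nef.
\end{lemma}

\begin{proof}
Since $|C|$ has a reduced member, $\chi(C)=h^0(C)\geq 1$. Equivalently, $C^2\geq K\cdot C$. Write $C=dH-\sum m_iE_i$. If $K\cdot C\leq 0$, then $B\cdot C=\epsilon d-K\cdot C\geq 0$. Otherwise $C^2>0$, so $\sum m_i\leq(n\sum m_i^2)^{1/2}<d\sqrt n$ and $B\cdot C>0$.
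\end{proof}

For $n=16$ and $25$, the class $B$ is nef by a theorem of Nagata \cite{Nagata}. Whenever $B$ is nef, $A_t=B+(t-\sqrt n)H$ is ample for $t>\sqrt n$ by the Nakai--Moishezon criterion.

\subsection{Moduli spaces of sheaves}
We use the following standard facts; see \cite{HL}. The slope of a sheaf $V$ is $\mu(V)=A_t\cdot c_1(V)/\operatorname{rk}V$, and
$$\mu\text{-stable}\implies\text{stable}\implies\text{semistable}\implies\mu\text{-semistable}.$$
The moduli space is a projective scheme whose closed points are the S-equivalence classes of semistable sheaves, and a flat family of semistable sheaves induces a morphism to it \cite[Theorem 4.3.4]{HL}. The stable locus is open. A stable sheaf $V$ has $\Hom(V,V)=\CC$, and the tangent space at $V$ is $\Ext^1(V,V)$ \cite[Corollary 4.5.2]{HL}. Walls are rational and locally finite, so an irrational $t$ may be replaced by a nearby rational one \cite[Section 4.C]{HL}.

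If $V$ is a rank $2$ bundle on $X$, then a saturated rank $1$ subsheaf $L\subset V$ is a line bundle, and $V/L\cong\det V\te L^{-1}\te I_Z$ for a finite subscheme $Z$. We denote the length of $Z$ by $\ell(Z)$.

\section{Admissible divisors and their cohomology}\label{sec-D}

In this section, we single out the classes that index the components and prove the vanishing statement. Let $c$ be the largest integer less than $\frac{n-1}8$. Thus $c=1$ for $10\leq n\leq 16$, and $c=2$ for $n=25$.

\begin{definition}
An effective class $D$ is \emph{admissible} if $2B\cdot D<B\cdot K$ and $\chi(D)\geq c$.
\end{definition}

The class $0$ is admissible exactly when $c=1$. The $E_i$ are admissible exactly when $c=1$ and $\frac{n-2}3>\sqrt n$; the latter condition means $n\geq 13$.

\subsection{Numerical restrictions}
Our basic inequality is a quantitative form of \cite[Proposition 4.1]{CH}.

\begin{lemma}\label{lem-CS}
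Every effective class $D$ satisfies
\begin{equation}\label{eq-CS}
(2d+3)^2\Bigl(\frac{t_D^2}n-1\Bigr)\leq n-1-8\chi(D).
\end{equation}
In particular, if $2B\cdot D<B\cdot K$, then $\chi(D)\leq c$. For each $t>\sqrt n$, only finitely many admissible classes have $t_D\geq t$.
\end{lemma}

\begin{proof}
By \eqref{eq-RR} and $K^2=9-n$, the right side of \eqref{eq-CS} equals
$$-(2D-K)^2=\sum_i(2m_i+1)^2-(2d+3)^2.$$
By Cauchy--Schwarz and \eqref{eq-tD}, the sum is at least $(2d+3)^2t_D^2/n$. This proves \eqref{eq-CS}. If $t_D>\sqrt n$, its left side is positive, so $\chi(D)<\frac{n-1}8$. If $D$ is admissible and $t_D\geq t>\sqrt n$, then \eqref{eq-CS} bounds $d$, and \eqref{eq-RR} then bounds the $m_i$.
\end{proof}

\begin{lemma}\label{lem-positive}
Let $10\leq n\leq 16$. An admissible class $D$ other than $0$ and the $E_i$ has $d\geq 2$ and $D^2=K\cdot D>0$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem-CS} gives $\chi(D)=1$, that is, $D^2=K\cdot D$. We have $0<\epsilon\leq 1$ and $\epsilon d-K\cdot D=B\cdot D<\frac12B\cdot K\leq 2\epsilon$. Hence
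$$K\cdot D>\epsilon(d-2),$$
and it suffices to show $d\geq 2$. If $d=0$, then $D$ is a sum of $-K\cdot D<2$ exceptional curves, which we excluded. If $d=1$, then $\sum m_i=3+K\cdot D\geq 3$, and \eqref{eq-RR} gives the contradiction $\chi(D)\leq 3-\sum m_i\leq 0$.
\end{proof}

\subsection{The vanishing statement}
The description of the moduli spaces will depend only on the following condition:
\begin{equation}\tag{$*$}\label{star}
B\text{ is nef, and }h^1(2D)=0\text{ for every nonexceptional admissible class }D.
\end{equation}
The $E_i$ have to be left out, since $h^0(2E_i)=1$ and $\chi(2E_i)=0$ give $h^1(2E_i)=1$.

\begin{proposition}\label{prop-vanishing}
$($Assume SHGH\,$)$ Condition \eqref{star} holds for $10\leq n\leq 15$.
\end{proposition}

\begin{proof}
The class $B$ is nef by Lemma~\ref{lem-nef}. Suppose that $D$ is an effective divisor whose class is admissible and nonexceptional, and that $h^1(2D)\neq 0$. Then $D\neq 0$, and by SHGH some $(-1)$-curve $C$ is a component of $D$. Since $K\cdot D>0>K\cdot C$, the divisor $D-C$ is nonzero. Let $\Gamma$ be one of its integral components. From $B\cdot C=\epsilon H\cdot C+1\geq 1$ and $B\cdot K\leq 4$, we get
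$$B\cdot\Gamma\leq B\cdot D-1<\tfrac12B\cdot K-1\leq\tfrac14B\cdot K\leq 1.$$
So $\Gamma$ is admissible by Lemma~\ref{lem-nef}, and it is nonexceptional because $B\cdot E_i=1$. Lemma~\ref{lem-positive} gives $\Gamma^2=K\cdot\Gamma>0$. Now double $\Gamma$, as in \cite[Lemma 5.1]{CH}. We have $2B\cdot 2\Gamma<B\cdot K$ and $\chi(2\Gamma)=1+\Gamma^2>1$, contrary to Lemma~\ref{lem-CS}.
\end{proof}

\begin{remark}
We make no further use of SHGH. The nefness of $B$ for all $n\geq 10$ is Nagata's conjecture, a proof of which has recently appeared \cite{OpenAI} (see also \cite{Tevelev}). That result supplies the first half of \eqref{star}, but we do not rely on it.
\end{remark}

\section{Types of bundles and stability}\label{sec-type}

In this section, we assume \eqref{star}, fix $t>\sqrt n$, and study the sheaves in $M_t:=M_{A_t}(2,K,2c)$.

\subsection{Types of bundles}
Let $D$ be admissible. Following \cite{CH}, we say that $V$ has \emph{type $D$} if there is an exact sequence
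\begin{equation}\label{eq-type}
0\lra\OO(D)\lra V\lra K(-D)\lra 0.
\end{equation}
Such a bundle has $\chi(V)=2\chi(D)=2c$. Since $h^0(K-D)=0$, the subbundle $\OO(D)$ is the saturation of any nonzero section of $V$. Therefore $V$ determines $D$, and it determines the extension class up to a scalar. The isomorphism classes of bundles with a nonsplit sequence \eqref{eq-type} are thus the points of
$$P_D:=\PP\Ext^1(K(-D),\OO(D))=\PP H^1(\OO(2D-K)),$$
and the universal extension makes them a flat family over $P_D$. We have $h^2(2D-K)=0$, and $h^0(2D-K)=0$ because $B$ is nef and $B\cdot(2D-K)<0$. Hence $\dim P_D=-\chi(2D-K)-1$, where dimension $-1$ means that $P_D$ is empty. When $c=1$, we have $D^2=K\cdot D$, and Riemann--Roch turns this into
\begin{equation}\label{eq-dim}
\dim P_D=n-11+K\cdot D.
\end{equation}

\begin{proposition}\label{prop-type}
Every $\mu$-semistable sheaf $V$ with invariants $(2,K,2c)$ has type $D$ for an admissible class $D$ with $t\leq t_D$.
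\end{proposition}

\begin{proof}
The bundle $W=V^{**}$ is $\mu$-semistable and has $\chi(W)\geq\chi(V)>0$. Since $W^*\te K\cong W$, Serre duality gives $h^2(W)=h^0(W)$, so $W$ has a nonzero section. Saturating it, we obtain
$$0\lra\OO(D)\lra W\lra K(-D)\te I_Z\lra 0$$
with $D$ effective. Semistability and \eqref{eq-tD} give $t\leq t_D$, so $\chi(D)\leq c$ by Lemma~\ref{lem-CS}. Then
$$2c=\chi(V)\leq\chi(W)=2\chi(D)-\ell(Z)\leq 2c.$$
Hence $V=W$, $Z=\emptyset$, and $\chi(D)=c$.
\end{proof}

\subsection{Stability}
The same count shows that a destabilizing subsheaf yields an extension in the opposite direction, and \eqref{star} rules out almost all of these.

\begin{proposition}\label{prop-stable}
Let $D$ be admissible with $t<t_D$, and suppose $V\in P_D$ is not $\mu$-stable. Then $D=0$ and $t\leq\frac{n-2}3$, and for some $i$ there is an exact sequence
\begin{equation}\label{eq-reverse}
0\lra K(-E_i)\lra V\lra\OO(E_i)\lra 0
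\end{equation}
such that the composition $K(-E_i)\to V\to K$ is nonzero.
\end{proposition}

\begin{proof}
Choose a saturated rank $1$ subsheaf of slope at least $\mu(V)$, and write it as $K(-D')$. We get
$$0\lra K(-D')\lra V\lra\OO(D')\te I_Z\lra 0.$$
Since $\mu(\OO(D))<\mu(V)$, the composition $K(-D')\to V\to K(-D)$ is nonzero. It is not an isomorphism, as \eqref{eq-type} does not split. So $D'-D$ is effective and nonzero. In particular $D'$ is effective, and the slope inequality says $t\leq t_{D'}$. Lemma~\ref{lem-CS} and the equality $2c=2\chi(D')-\ell(Z)$ show that $D'$ is admissible and $Z=\emptyset$.

The new sequence does not split, since otherwise $V$ would also have type $D'\neq D$. Thus $h^1(2D')=h^1(K-2D')\neq 0$, and \eqref{star} forces $D'=E_i$ for some $i$. Finally, $E_i$ is not a sum of two nonzero effective classes, so $D=0$.
\end{proof}

\subsection{Tangent spaces}
An upper bound will be enough.

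\begin{lemma}\label{lem-tangent}
If $V$ is stable of type $D$, then $\ext^1(V,V)\leq\dim P_D+h^1(2D)$.
\end{lemma}

\begin{proof}
The bundle $V^*\te V$ has a filtration with quotients $\OO(2D-K)$, $\OO$, $\OO$, and $\OO(K-2D)$. Only the last can have nonzero $H^2$. By Serre duality,
$$\ext^2(V,V)\leq h^0(2D),\qquad \chi(V,V)=\chi(2D-K)+2+\chi(2D).$$
Substitute these into $\ext^1(V,V)=1+\ext^2(V,V)-\chi(V,V)$, and use $h^0(2D)-\chi(2D)=h^1(2D)$.
\end{proof}

\section{Components of the moduli spaces}\label{sec-components}

We keep the assumptions of Section~\ref{sec-type}. We first fit the bundles of types $0$ and $E_i$ into one family, and then identify all the components at once.

\subsection{Trivial and exceptional types}

\begin{proposition}\label{prop-blowup}
Suppose the $E_i$ are admissible, so that $c=1$ and $n\geq 13$.
\begin{enumerate}
\item For each $i$, there is exactly one point $q_i\in P_0$ whose bundle $V$ admits a map $K(-E_i)\to V$ with nonzero composition to $K$. The points $q_1,\dots,q_n$ are distinct.
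\item Let $\widetilde P_0$ be the blowup of $P_0$ at these points. Its exceptional divisors can be identified with the $P_{E_i}$ in such a way that the bundles indexed by
$$\widetilde P_0=\bigl(P_0\setminus\{q_1,\dots,q_n\}\bigr)\sqcup P_{E_1}\sqcup\dots\sqcup P_{E_n}$$
form a flat family Zariski locally on $\widetilde P_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\OO(E)=K(3H)$, maps $K\to\OO(E)$ are cubic forms. Fix a cubic form $f_0$ vanishing at none of the $p_j$. Let $e_1,\dots,e_n$ be the standard basis of $\CC^n$, and let $S\subset\CC^n$ be the space of vectors $\bigl((f/f_0)(p_j)\bigr)_j$, where $f$ runs over all cubic forms. Put $Q_j=\OO(E)|_{E_j}$. For $z\in(\PP^1)^n$ with coordinates $z_j=a_j/b_j$, define
$$V_z=\ker\Bigl(\OO(E)\oplus K\lra\bigoplus_{j=1}^nQ_j\Bigr),\qquad (u,v)\longmapsto\bigl((b_ju-a_jf_0v)|_{E_j}\bigr)_j.$$
This map is surjective for every $z$, so the $V_z$ form a flat family over $(\PP^1)^n$.

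Let $D$ be $0$ or $E_i$, and let $J=\{j:E_j\neq D\}$. Apply $\Hom(K(-D),-)$ to
\begin{equation}\label{eq-restriction}
0\lra\OO(D)\lra\OO(E)\lra\bigoplus_{j\in J}Q_j\lra 0.
\end{equation}
For $j\in J$, the space $\Hom(K(-D),Q_j)$ is a line spanned by $f_0$. Moreover, $H^0(\OO(3H+D))=H^0(\OO(3H))$ and $h^1(3H+D)=0$. The connecting maps therefore give
\begin{equation}\label{eq-ext}
\Ext^1(K,\OO)=\CC^n/S,\qquad \Ext^1(K(-E_i),\OO(E_i))=\CC^n/(S+\CC e_i).
\end{equation}
When $z_i=\infty$, the condition defining $V_z$ along $E_i$ says that $v$ lies in $K(-E_i)$. So if $z_j$ is finite exactly for $j\in J$, then $V_z$ is the pullback of \eqref{eq-restriction} along the map $(z_jf_0)_{j\in J}\colon K(-D)\to\bigoplus_{j\in J}Q_j$. In other words, $V_z$ is the extension of type $D$ with class $\sum_{j\in J}z_je_j$.

(1) Let $z\in\CC^n$. Up to a scalar, a map $K(-E_i)\to\OO(E)\oplus K$ with nonzero second component is $v\mapsto(fv,v)$ for a cubic form $f$. Both components vanish along $E_i$, so the map lands in $V_z$ exactly when $z_j=(f/f_0)(p_j)$ for all $j\neq i$. Such an $f$ exists if and only if $z\in S+\CC e_i$. No cubic passes through $n-2\geq 10$ general points, so any two of the $e_i$ are linearly independent modulo $S$. This proves (1), with $q_i=[e_i]$.

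(2) Away from the exceptional divisors, use the universal extension. Now fix $i$, and choose a complement $U$ to $S+\CC e_i$ in $\CC^n$ that lies in the hyperplane $\{z_i=0\}$. By \eqref{eq-ext}, we have $P_0=\PP(\CC e_i\oplus U)$ and $P_{E_i}=\PP U$. The exceptional divisor over $q_i$ is also $\PP U$. It is covered by the standard charts $\mathbb A^1\times\Lambda$ of the blowup at $q_i$, where $\Lambda\subset U$ is an affine hyperplane missing the origin and the blowdown map is $(s,w)\mapsto[e_i+sw]$. On such a chart, take the family $V_{z(s,w)}$, where
$$z(s,w)=(w_1,\dots,w_{i-1},\,1/s,\,w_{i+1},\dots,w_n)\in(\PP^1)^n.$$
For $s\neq 0$, this bundle is the point $[s^{-1}e_i+w]=[e_i+sw]$ of $P_0$. For $s=0$, it is the point $[w]$ of $P_{E_i}$.
\end{proof}

\subsection{Description of the moduli spaces}
For each nonexceptional admissible class $D$ with $t\leq t_D$, set
$$N_D=\begin{cases}\text{a point}&\text{if }t=t_D,\\ \widetilde P_0&\text{if }D=0\text{ and }t<\frac{n-2}3,\\ P_D&\text{otherwise.}\end{cases}$$
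By Lemma~\ref{lem-CS}, there are finitely many such $D$.

\begin{theorem}\label{thm-general}
Assume \eqref{star}, and let $t>\sqrt n$. There is a bijective morphism
$$\phi\colon\bigsqcup_DN_D\lra M_t=M_{A_t}(2,K,2c)$$
which carries the nonempty $N_D$ onto the connected components of $M_t$ and is an isomorphism over the stable locus. The points outside the stable locus are the classes of $\OO(D)\oplus K(-D)$, for $D$ admissible with $t_D=t$.
\end{theorem}

\begin{proof}
We first list the points of $M_t$. By Proposition~\ref{prop-type}, a semistable sheaf has a unique type $D$, and $t\leq t_D$.

If $t=t_D$, then $\OO(D)$ and $K(-D)$ have the same slope and Euler characteristic, hence the same Hilbert polynomial. So all bundles of type $D$ are strictly semistable, and they give the single point $[\OO(D)\oplus K(-D)]$. Different classes $D$ give different points.

If $t<t_D$, then the split extension is unstable. By Propositions~\ref{prop-stable} and~\ref{prop-blowup}(1), every point of $P_D$ is $\mu$-stable, except possibly the points $q_i\in P_0$ when $t\leq\frac{n-2}3$. The bundle $q_i$ contains $K(-E_i)$, so it is unstable for $t<\frac{n-2}3$ and is not $\mu$-stable for $t=\frac{n-2}3$. In the latter case, it fits in \eqref{eq-reverse}, with the same index $i$ because the $q_j$ are distinct. It then represents the point $[\OO(E_i)\oplus K(-E_i)]$.

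It follows that the split bundles, the universal extensions, and the families of Proposition~\ref{prop-blowup}(2) define a bijective morphism $\phi$. The local morphisms on $\widetilde P_0$ glue because they agree on closed points and $\widetilde P_0$ is reduced.

The images of the nonempty $N_D$ are finitely many disjoint irreducible closed sets covering $M_t$. They are therefore its connected components, and $\dim\phi(N_D)=\dim N_D$. At a stable point of $\phi(N_D)$, the tangent space of $M_t$ has dimension at most $\dim N_D$. For a bundle of nonexceptional type, this follows from Lemma~\ref{lem-tangent} and \eqref{star}. For a bundle of type $E_i$, the lemma and \eqref{eq-dim} give the bound $(n-12)+1=\dim\widetilde P_0$. Hence the stable locus is smooth. By Zariski's main theorem, a bijective morphism of smooth irreducible complex varieties is an isomorphism, which completes the proof.
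\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Here $c=1$, the set $\mathcal D$ consists of the admissible classes, and \eqref{star} holds by Proposition~\ref{prop-vanishing}. So Theorem~\ref{thm-general} applies. For $D\in\mathcal D$, we have $A_{n/3}\cdot(2D-K)=2A_{n/3}\cdot D\geq 0$. Thus $t_D\leq\frac n3$, and $M_t$ is empty for $t>\frac n3$. By \eqref{eq-dim}, the space $P_0$ is empty for $n=10$ and is $\PP^{n-11}$ for $n\geq 11$. For every other nonexceptional $D\in\mathcal D$, Lemma~\ref{lem-positive} gives $\dim P_D=n-11+K\cdot D\geq 0$, so $P_D=\PP^{-\chi(2D-K)-1}$ is nonempty.
\end{proof}

\subsection{Smaller Euler characteristic}
As in \cite{CH}, we pass to smaller $\chi$ by elementary modifications at points.

\begin{proof}[Proof of Corollary~\ref{cor-many}]
Since $n$ is not a square, there are positive integers $a,b$ with $a^2-nb^2=1$. After squaring $a+b\sqrt n$, we may assume that $a$ is odd and $b$ is even. For $j\geq 1$, write $(3+\sqrt n)(a+b\sqrt n)^j=x+y\sqrt n$. Then $x$ and $y$ are odd, and $D=\frac{x-3}2H-\frac{y-1}2E$ satisfies $(2D-K)^2=x^2-ny^2=9-n$. Hence $\chi(D)=1$, so $D$ is effective, and $t_D=ny/x>\sqrt n$. These classes are admissible, and $\dim P_D\to\infty$ with $j$ by \eqref{eq-dim} and the inequality $K\cdot D>\epsilon(d-2)$ in the proof of Lemma~\ref{lem-positive}.

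Put $\ell=2-\chi$. Choose $k$ of these classes so that the numbers $\dim P_D$ are at least $r$ and differ pairwise by more than $4\ell$. Let $t>\sqrt n$ be smaller than each of their $t_D$. Fix a set $Z\subset X$ of $\ell$ distinct points. For each chosen $D$, the kernels $V'$ of the surjections $V\to\OO_Z$ with $V\in P_D$ form an irreducible family of $\mu$-stable sheaves with invariants $(2,K,\chi)$. Since $V'^{**}=V$, its image in the moduli space has dimension at least $\dim P_D$.

Taking double duals embeds $\Hom(V',V'\te K)$ in $\Hom(V,V\te K)$, so $\ext^2(V',V')\leq\ext^2(V,V)$. Also $\chi(V',V')=\chi(V,V)-4\ell$. Hence $\ext^1(V',V')\leq\dim P_D+4\ell$. An irreducible component containing the family therefore has dimension between $\dim P_D$ and $\dim P_D+4\ell$. These $k$ intervals are disjoint, so the components are distinct.
\end{proof}

\section{Sixteen and twenty-five points}\label{sec-square}

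When $n=16$ or $25$, inequality \eqref{eq-CS} bounds the degree of an admissible class, and we can check \eqref{star} by hand.

\begin{proof}[Proof of Theorem~\ref{thm-square}]
Write $n=s^2$ with $s=4$ or $5$. The class $B$ is nef by \cite{Nagata}. If $D$ is admissible, then $(2d+3)(t_D-s)=s(s-3)-2B\cdot D$ is a positive even integer. Thus $(2d+3)t_D\geq(2d+3)s+2$, and \eqref{eq-CS} gives
$$\tfrac4s(2d+3)<n-1-8c.$$

(1) For $n=16$, this says $d\leq 1$. By Lemma~\ref{lem-positive}, the admissible classes are $0$ and the $E_i$. So \eqref{star} holds, and Theorem~\ref{thm-general} applies with $P_0=\PP^5$, $t_0=\frac{16}3$, and $t_{E_i}=\frac{14}3$.

(2) For $n=25$, it says $d\leq 3$. From $B\cdot D\leq 4$ and $\chi(D)=2$, we get
$$5d-4\leq\sum_im_i\leq\sum_i\binom{m_i+1}2=\binom{d+2}2-2.$$
This fails for $d=2$ and $d=3$. It also fails for $d=0$, since the second sum is nonnegative. For $d=1$, equality holds throughout, so each $m_i$ is $0$ or $1$ and $D=H-E_i$ for some $i$. These $25$ classes are admissible, with $t_D=\frac{27}5$. The conics singular at $p_i$ give $h^0(2D)=3=\chi(2D)$, so \eqref{star} holds. Finally, $\chi(2D-K)=21-6-24=-9$, so $P_D=\PP^8$, and Theorem~\ref{thm-general} gives the result.
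\end{proof}

\begin{remark}
The endpoint $t=\frac{27}5$ is included in \cite[Theorem 1.1(2)]{CH}, but not in the version proved there, \cite[Theorem 7.2]{CH}. It has to be excluded: by Theorem~\ref{thm-general}, the moduli space at that value consists of $25$ points.
\end{remark}

\end{document}
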